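\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\title[Degree embedding numbers of trees]{A short proof of the Liu--Tang theorem on degree embedding numbers of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crew's \emph{generalized degree polynomial} $\mathbf{G}_T$ records how many vertices, internal edges, and boundary edges each vertex set of a tree $T$ has. Liu and Tang proved that it determines five families of \emph{degree embedding numbers}, which count subtrees of a given shape with given degrees in $T$. We give a short proof of their theorem. Summing over the leaves of $T$ turns $\mathbf{G}_T$ into a polynomial in which setting one variable to $1$ gives the leaf adjacency sequence, and setting it to $0$ gives the numbers of paths of degree-$2$ vertices. The other three families follow from a single evaluation lemma, applied to the first two moments of the number of edges inside a random vertex set.
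\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{stanley} associated to each finite graph $G$ its \emph{chromatic symmetric function} $\X_G=\sum_\kappa\prod_v x_{\kappa(v)}$, where the sum is over proper colorings $\kappa$ of $G$ by positive integers. Much of the work on this invariant is directed at a question from the same paper.

\begin{question}\label{q:stanley}
Are two trees with equal chromatic symmetric functions necessarily isomorphic?
\end{question}

The answer is yes for several classes, including spiders \cite{mmw} and trees of diameter at most five \cite{got}. For arbitrary trees, one can ask which features of $T$ are visible in $\X_T$. Martin, Morin, and Wagner \cite{mmw} recovered the subtree polynomial and the degree sequence, and Crew \cite{crewnote} recovered the lengths of the twigs. Aliste-Prieto, Martin, Wagner, and Zamora \cite{amwz} recovered the \emph{generalized degree polynomial} $\G_T$ of Crew \cite{crewthesis}. Liu and Tang \cite{lt} then showed that $\G_T$ determines five families of \emph{degree embedding numbers}; see also Tang's thesis \cite{tang}. Their result is restated below as Theorem~\ref{thm:main}.

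The proof in \cite{lt}, which is the only one we have seen, converts $\G_T$ into a sequence of rational functions $\mathbf{\Gamma}^{(k)}_T$ and then splits into separate arguments. Edges are counted by a lexicographic induction on power series coefficients, and paths of order $3$ by examining poles. Paths of degree-$2$ vertices require matching polynomials and the zeros of Chebyshev polynomials. Stars require limits at roots of unity, the recovery of multisets from their elementary symmetric functions, and an inversion over divisors.

Our proof has two ingredients. The first is to sum over the leaves of $T$ in the definition of $\G_T$. After a change of variables, a common factor cancels and leaves a polynomial $\PP_T(q,s,u)$ satisfying
\[
\PP_T(q,1,u)=\prod_{v\text{ not a leaf}}\bigl(1-q^{\deg(v)-1}u^{\ell(v)}\bigr),
\]
where $\ell(v)$ is the number of leaves adjacent to $v$. The stars can be counted from the factors. At $s=0$ only the vertices of degree $2$ survive, and the paths they form can be counted directly. The second ingredient is the pole computation that Liu and Tang use for paths of order $3$ \cite[Theorem~4.8]{lt}. We prove it in a form that treats edges and both kinds of paths of order $3$ at once. This uses only $\mathbf{\Gamma}^{(1)}_T$ and $\mathbf{\Gamma}^{(2)}_T$, which we obtain from linearity of expectation. The other tools listed above are not needed, and no outside result is used.

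The first ingredient also has precedents. Summing out spins is a standard operation on Ising models \cite{fisher}, and $\G_T$ is equivalent to the partition function of a general two-state spin model \cite[Proposition~6.9]{knsv}. Liu and Tang sum over leaves for a different purpose, to construct trees with equal $\G_T$ \cite[Proposition~2.6]{lt}. Our recovery of twig lengths, one step in counting paths, is analogous to Crew's argument in \cite{crewnote}. What we add is the change of variables, its two specializations, and the observation that the pole computation also counts edges.

Section~\ref{sec:gdp} contains the definition of $\G_T$ and an elementary lemma. In Section~\ref{sec:embeddings}, we recall degree embeddings and state the theorem. In Section~\ref{sec:proof}, we prove it, first using $\PP_T$ (Sections~\ref{subsec:P}--\ref{subsec:chains}) and then using moments (Section~\ref{subsec:moments}). Section~\ref{sec:further} collects some by-products and a question.

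\section{The generalized degree polynomial}\label{sec:gdp}

\subsection{Notation and conventions}

Throughout, $T$ is a finite tree with vertex set $V(T)$ and edge set $E(T)$. The \emph{order} of a graph is the size of its vertex set. We write $V_d$ for the set of vertices of degree $d$, so that $V_1$ is the set of leaves, and $\ell(v)$ for the number of leaves adjacent to $v$.

For $A\subseteq V(T)$, let $e(A)$ and $d(A)$ count the edges having, respectively, two endpoints and exactly one endpoint in $A$. The induced subgraph $T|A$ is a forest, so it has $|A|-e(A)$ components.

\subsection{Vertex weights}

We use the following form of Crew's invariant, as in \cite{amwz}.

\begin{defn}
The \emph{generalized degree polynomial} of $T$ is
\[
\G_T(x,y,z)=\sum_{A\subseteq V(T)}x^{|A|}y^{d(A)}z^{e(A)}.
\]
We say that $\G_T$ \emph{determines} a quantity if that quantity agrees on any two trees with the same generalized degree polynomial.
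\end{defn}

The coefficient of $x^1$ is $\sum_v y^{\deg(v)}$, so $\G_T$ determines every $|V_d|$. The degrees of the vertices of $A$ add up to $d(A)+2e(A)$, and therefore
\begin{equation}\label{eq:weights}
\G_T(x,y,y^2z)=\sum_{A\subseteq V(T)}z^{e(A)}\prod_{v\in A}xy^{\deg(v)}.
\end{equation}
We call $xy^{\deg(v)}$ the \emph{weight} of $v$.

\subsection{Products of binomials}

We will use the following familiar fact twice. Monomials here have coefficient $1$ and nonnegative exponents.

\begin{lemma}\label{lem:product}
A finite multiset $M$ of nonconstant monomials can be recovered from the polynomial $\prod_{\mu\in M}(1-\mu)$.
\end{lemma}

\begin{proof}
If $M$ is nonempty and $j$ is the least total degree of its members, then the product equals $1-\sum_{\mu\in M,\,\deg\mu=j}\mu$ plus terms of degree greater than $j$. Read off these members, divide by their factors, and repeat until the quotient is $1$.
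\end{proof}

\section{Degree embeddings}\label{sec:embeddings}

The numbers to be recovered were introduced in \cite[Section~3]{lt}.

\begin{defn}
Suppose each vertex of a tree $D$ carries a positive integer label. The \emph{degree embedding number} $N_D(T)$ counts the subtrees $T'$ of $T$ that admit an isomorphism $D\to T'$ taking each vertex with label $a$ to a vertex of degree $a$ in $T$.
\end{defn}

When $D$ is a path with consecutive labels $a_1,\dots,a_k$, we abbreviate $N_D(T)$ to $N_{a_1,\dots,a_k}$. Thus $N_a=|V_a|$ and $N_{a,b}=N_{b,a}$.

\begin{example}\label{ex:fork}
Let $T$ be the tree of order $5$ whose two non-leaf vertices have degrees $2$ and $3$. Then $N_{1,2}=N_{2,3}=1$, $N_{1,3}=2$, and $N_{1,3,1}=1$.
\end{example}

\begin{theorem}[{Liu and Tang \cite[Theorem~3.4]{lt}}]\label{thm:main}
For every tree $T$, the polynomial $\G_T$ determines:
\begin{enumerate}[label=(\roman*)]
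\item\label{part:ab} $N_{a,b}$ for all $a$ and $b$;
\item\label{part:aaa} $N_{a,a,a}$ for all $a$;
\item\label{part:aab} $N_{a,a,b}$ whenever $b\ge 2a$;
\item\label{part:twos} $N_{2,\dots,2}$ for paths of every order;
\item\label{part:stars} $N_D(T)$ for every star $D$ with label $1$ on each outer vertex.
\end{enumerate}
\end{theorem}

\section{Recovering the degree embedding numbers}\label{sec:proof}

Among trees, a path is determined up to isomorphism by its degree sequence, so the theorem holds for paths. \emph{From now on, assume that $T$ is not a path.} Let $I$ be the set of non-leaf vertices. Then every vertex of $I$ has degree at least $2$, and the neighbor of every leaf lies in $I$.

\subsection{The polynomial $\PP_T$}\label{subsec:P}

We begin by replacing the sum over subsets of $V(T)$ with a sum over subsets of $I$.

\begin{defn}
The \emph{pruned polynomial} of $T$ is
\[
\PP_T(q,s,u)=\sum_{B\subseteq I}(s+u-su)^{e(B)}\prod_{v\in B}\bigl(-q^{\deg(v)-1}s^{\deg(v)-2}u^{\ell(v)}\bigr).
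\]
\end{defn}

All exponents are nonnegative, so we may evaluate $\PP_T$ at any value of $s$.

\begin{example}
For the tree of Example~\ref{ex:fork},
\[
\PP_T(q,s,u)=1-qu-q^2su^2+(s+u-su)\,q^3su^3 .
\]
This equals $(1-qu)(1-q^2u^2)$ at $s=1$, and $1-qu$ at $s=0$.
\end{example}

\begin{proposition}\label{prop:P}
The polynomial $\G_T$ determines $\PP_T$. Explicitly, if $x=-q^{-1}s^{-2}$, $y=qs$, and $z=s+u-su$, then
\[
\G_T(x,y,y^2z)=(1-1/s)^{N_1}\,\PP_T(q,s,u).
\]
\end{proposition}

\begin{proof}
A vertex of degree $d$ now has weight $xy^d=-q^{d-1}s^{d-2}$. In particular, a leaf has weight $-1/s$. Group the terms of \eqref{eq:weights} according to $B=A\cap I$. Once $B$ is fixed, each leaf may be put into $A$ or left out independently of the others, and putting it in increases $e(A)$ by one exactly when its neighbor is in $B$. So a leaf contributes the factor $1-1/s$ if its neighbor is not in $B$, and the factor
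\[
1-z/s=u\,(1-1/s)
\]
if its neighbor is in $B$. The group therefore sums to $(1-1/s)^{N_1}$ times the term of $\PP_T$ indexed by $B$. Since $\G_T$ determines $N_1$, it determines $\PP_T$.
\end{proof}

\subsection{Leaf adjacency}\label{subsec:stars}

The \emph{leaf adjacency sequence} of $T$ is equivalent to the multiset of pairs $(\deg(v),\ell(v))$ for $v\in I$. We find it by setting $s=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{part:stars}]
At $s=1$ we have $s+u-su=1$, so
\[
\PP_T(q,1,u)=\prod_{v\in I}\bigl(1-q^{\deg(v)-1}u^{\ell(v)}\bigr).
\]
By Lemma~\ref{lem:product}, this product determines the multiset of pairs $(\deg(v),\ell(v))$ for $v\in I$. If the star $D$ has center label $d$ and $k\ge1$ outer vertices, then $N_D(T)=\sum_{v\in I\cap V_d}\binom{\ell(v)}{k}$. If it has no outer vertices, then $N_D(T)=N_d$.
\end{proof}

\subsection{Chains and paths}\label{subsec:chains}

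Next we set $s=0$. A connected set of degree-$2$ vertices induces a path, and exactly two edges leave it, one at each end. At most one of these edges leads to a leaf, because $T$ is not a path. Call the vertex sets of the components of $T|V_2$ \emph{chains}. A chain is \emph{pendant} if it is adjacent to a leaf, and \emph{inner} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{part:twos}]
At $s=0$, only the subsets of $V_2$ contribute to $\PP_T$. Hence $\G_T$ determines
\[
F(q,t):=\PP_T(-qt,0,1/t)=\sum_{B\subseteq V_2}q^{|B|}t^{f(B)},
\qquad f(B)=|B|-e(B)-\sum_{v\in B}\ell(v).
\]
By the remarks above, $f(B)$ is the number of components of $T|B$ that are not adjacent to a leaf. It follows that $F=\prod_C F_C$, where $C$ ranges over chains and $F_C=\sum_{B\subseteq C}q^{|B|}t^{f(B)}$. The factor $F_C$ depends only on $|C|$ and on whether $C$ is pendant.

We first find the pendant chains. A nonempty set $B\subseteq C$ has $f(B)=0$ exactly when $C$ is pendant and $B$ is a segment of $C$ starting next to the leaf. So $F_C(q,0)$ equals $1+q+\dots+q^{|C|}$ if $C$ is pendant, and $1$ if $C$ is inner. For each leaf $w$, let $m_w$ be the size of the chain adjacent to $w$, or $0$ if there is none. Then
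\[
(1-q)^{N_1}F(q,0)=\prod_{w\in V_1}\bigl(1-q^{m_w+1}\bigr),
\]
and Lemma~\ref{lem:product} gives the multiset of the $m_w$.

We now know the factors $F_C$ of the pendant chains. Dividing $F$ by them leaves
\[
\sum_{B\subseteq U}q^{|B|}t^{|B|-e(B)},
\]
where $U$ is the union of the inner chains. For $k\ge1$, the coefficient of $q^kt$ counts connected $k$-element subsets of $U$, that is, paths of order $k$ in inner chains. The pendant chains contain a further $\sum_w\max(m_w-k+1,0)$ paths of order $k$, and the total is the required number.
\end{proof}

\subsection{Double- and triple-degree numbers}\label{subsec:moments}

For $x,y>0$, form a random set $A\subseteq V(T)$ by including each vertex of degree $d$ independently with probability
\[
p_d=\frac{xy^d}{1+xy^d}.
\]
The probability of a given set is proportional to the product of its vertex weights, so \eqref{eq:weights} gives $\EE[z^{e(A)}]=\G_T(x,y,y^2z)/\G_T(x,y,y^2)$. Thus $\G_T$ determines the distribution of $e(A)$. By linearity of expectation, it determines
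\[
\Gamma_1=\EE[e(A)]=\sum_{vw\in E(T)}p_{\deg(v)}p_{\deg(w)},
\qquad
\Gamma_2=\EE\binom{e(A)}{2}=\sum_{\{g,h\}}\ \prod_{v\in g\cup h}p_{\deg(v)},
\]
where $\{g,h\}$ ranges over pairs of distinct edges. As this holds for all $x,y>0$, it determines $\Gamma_1$ and $\Gamma_2$ as rational functions. (They are the functions $\mathbf{\Gamma}^{(1)}_T$ and $\mathbf{\Gamma}^{(2)}_T$ of \cite{lt}.)

The $p_d$ are algebraically dependent, so we cannot simply compare coefficients. The next lemma, adapted from the proof of \cite[Theorem~4.8]{lt}, recovers enough of them.

\begin{lemma}\label{lem:pole}
Fix $a\ge1$ and $m\ge2$. Let $R\in\Q(x,y)$ be given by a polynomial in $p_1,p_2,\dots$ with rational coefficients, of the form
\[
R=\alpha\,p_a^m+\Bigl(\beta+\sum_{b\ne a}\gamma_b\,p_b\Bigr)p_a^{m-1}+\cdots,
\]
where $\alpha,\beta,\gamma_b\in\Q$ and the omitted terms have degree at most $m-2$ in $p_a$. Put $\gamma_b=0$ for $b\le0$. Then the rational function $R$ determines $\alpha$ and $\gamma_{a+k}-\gamma_{a-k}$ for all $k\ge1$.
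\end{lemma}

\begin{proof}
Let $r_k=y^k/(y^k-1)$. At $x=-y^{-a}$, we have
\[
1/p_a=0,\qquad p_{a+k}=r_k\quad(k\ge1),\qquad p_{a-k}=1-r_k\quad(1\le k<a).
\]
So at this value of $x$, the function $R/p_a^m$ equals $\alpha$, and $(R-\alpha p_a^m)/p_a^{m-1}$ equals
\begin{equation}\label{eq:value}
\Bigl(\beta+\sum_{b<a}\gamma_b\Bigr)+\sum_{k\ge1}(\gamma_{a+k}-\gamma_{a-k})\,r_k .
\end{equation}
The power series of $r_k$ begins with $-y^k$, so $1,r_1,r_2,\dots$ are linearly independent over $\Q$. Hence their coefficients in \eqref{eq:value} are determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{part:ab}--\ref{part:aab}]
For any $a\ge1$, sorting the terms of $\Gamma_1$ by their degree in $p_a$ gives
\[
\Gamma_1=N_{a,a}\,p_a^2+\Bigl(\sum_{b\ne a}N_{a,b}\,p_b\Bigr)p_a+\cdots.
\]
Lemma~\ref{lem:pole} yields $N_{a,a}$ and $N_{a,a+k}-N_{a-k,a}$, where the subtracted term is $0$ if $a\le k$. For each $k\ge1$, induction on $a$ then yields $N_{a,a+k}$. This proves \ref{part:ab}.

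Call an edge an \emph{$ab$-edge} if its endpoints have degrees $a$ and $b$. Two distinct edges cover four vertices of degree $a$ precisely when they are disjoint $aa$-edges. They cover exactly three precisely when they are $aa$-edges that meet, or a disjoint $aa$-edge and $ab$-edge with $b\ne a$. An $aa$-edge and another $ab$-edge that meet form a path with degrees $a,a,b$. Therefore
\[
\Gamma_2=\Bigl(\tbinom{N_{a,a}}{2}-N_{a,a,a}\Bigr)p_a^4
+\Bigl(N_{a,a,a}+\sum_{b\ne a}(N_{a,a}N_{a,b}-N_{a,a,b})\,p_b\Bigr)p_a^3+\cdots.
\]
Apply Lemma~\ref{lem:pole} again. In view of \ref{part:ab}, the coefficient $\alpha$ gives $N_{a,a,a}$, proving \ref{part:aaa}. If $b\ge2a$, take $k=b-a$. Then $a-k\le0$, so the difference $\gamma_{a+k}-\gamma_{a-k}$ is just $N_{a,a}N_{a,b}-N_{a,a,b}$. Together with \ref{part:ab}, this proves \ref{part:aab}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

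\section{Further consequences}\label{sec:further}

Liu and Tang prove a few statements beyond Theorem~\ref{thm:main} along the way, and these can also be read from the arguments above. For $R=\Gamma_2$, the remaining coefficients in \eqref{eq:value} give $\sum_{b<a}N_{a,a,b}$ and $N_{a,a,a+k}-N_{a,a,a-k}$ for $1\le k<a$, which is the rest of \cite[Theorem~4.8]{lt}. For $R=\EE\binom{e(A)}{k}$ and $m=2k$, the coefficient $\alpha$ in Lemma~\ref{lem:pole} is the number of $k$-edge matchings of $T|V_a$, as in \cite[Theorem~4.6]{lt}.

In addition, the numbers $m_w+1$ found in Section~\ref{subsec:chains} are the twig lengths of $T$. If $D$ is the path whose labels are a $1$ followed by $k\ge1$ copies of $2$, then $N_D(T)$ is the number of leaves $w$ with $m_w\ge k$. So $\G_T$ determines these numbers too, a fact that is deduced in \cite{lt} from Crew's theorem \cite[Theorem~3]{crewnote}.

\subsection{Future work}

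The hypothesis $b\ge2a$ enters our proof only because $p_{a+k}+p_{a-k}=1$ at the pole of $p_a$. We do not know whether it can be removed.

\begin{question}
Does $\G_T$ determine $N_{a,a,b}$ for all $a$ and $b$?
\end{question}

The linear combinations above give a positive answer for $a=2$. For $a=3$, they reduce the question to the single number $N_{3,3,1}$.

\end{document}
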